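\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\mh{\mathcal{H}}
\def\rel{\mathrm{rel}}

\title[Bilinear relations on a parabolic surface]{Do Riemann's bilinear relations hold on a parabolic surface?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a parabolic Riemann surface on which Riemann's bilinear relations for square integrable differentials fail in every symplectic homology basis and along every exhaustion. The surface has bounded geometry, and its area growth can exceed linear growth by as little as we please. We also prove that, in bounded geometry, linear area growth guarantees a basis in which the relations hold.
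\end{abstract}

\maketitle

\section{Introduction}

This note concerns the extension of Riemann's bilinear relations to surfaces of infinite genus. On a closed surface, the integral of a product of two harmonic $1$-forms can be read off from their periods. On an open surface, one restricts attention to square integrable forms and hopes for the formula
\begin{equation}\label{ebil}
\int_R\omega\wedge\sigma=\lim_{n\to\infty}\sum_{j=1}^{p_n}
\left(\int_{A_j}\omega\int_{B_j}\sigma-\int_{B_j}\omega\int_{A_j}\sigma\right).
\end{equation}
Here $A_j,B_j$ is a canonical homology basis, and $p_n$ is the genus of the $n$th member of an exhaustion. The formula is plainly false if $R$ carries a non-constant harmonic function with finite Dirichlet integral. The natural setting is therefore that of parabolic surfaces, where no such function exists. Does every parabolic surface have a basis and an exhaustion for which \eqref{ebil} is true?

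The subject goes back to Ahlfors \cite{ahl}. He obtained a relation of this kind on every parabolic surface, but at the price of modifying the differentials at each stage of the exhaustion. For the formula as it stands, sufficient conditions were found by Kusunoki \cite{kus}, Pfluger \cite{pfl}, Accola \cite{acc}, Marden \cite{mar} and Matsui \cite{mat}, among others. The work closest to ours is Accola's. He related \eqref{ebil} to the uniform boundedness of a sequence of projections, and showed that its validity can depend on the basis, even on a parabolic surface. The function theory of Feldman, Kn\"orrer and Trubowitz \cite{fkt} accordingly includes a suitable basis among its hypotheses. As far as we know, it has remained undecided whether a suitable basis always exists. An example in which one basis fails says little about this, since there are very many others to try.

We show that the answer is no (Theorem \ref{tmain}). On the parabolic surface we construct, in any symplectic basis and along any sequence $p_n$, the sums in both of Riemann's relations are unbounded for generic holomorphic differentials. In fact the wedge product is not the limit of \emph{any} sequence of integral combinations of products of periods.

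The surface has no short geodesics, and it need not be large. Given any function $\psi\to\infty$, we can arrange that its hyperbolic balls of large radius $r$ have area at most $r\psi(r)$. This is the exact threshold: if the injectivity radius is bounded below and the area is $O(r)$, even just along a sequence of radii, then a suitable basis exists (Theorem \ref{tlin}).

The obstruction lies in the way the integral homology is glued together from that of surfaces with boundary. The partial sums in \eqref{ebil} define endomorphisms of $H_1(R,\Z)$ of finite rank. We glue $R$ from a chain of pieces modelled on finite graphs whose lattices of cycles have no endomorphisms of small norm except scalars. The gluing forces neighboring scalars to agree, so an endomorphism of small norm cannot pass from the identity to zero along the chain. Two ideas here come from Banach space theory: the use of random objects with few bounded operators, due to Gluskin \cite{glu} and Szarek \cite{sza}, and the comparison of an invariant on successive blocks, due to Enflo \cite{enf}. In our case the ambient space is a Hilbert space, and all the rigidity comes from integrality.

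Section \ref{sper} sets up period forms. In Section \ref{srig} we find the rigid graphs, and in Section \ref{sglue} we glue them and obtain the counterexample. Section \ref{slin} treats surfaces of linear growth.

\section{Period forms}\label{sper}

\begin{construction}
Let $R$ be an open Riemann surface, and let $\mh$ be the real Hilbert space of its square integrable harmonic $1$-forms. Put
\[
S(\omega,\sigma)=\int_R\omega\wedge\sigma=\langle *\omega,\sigma\rangle .
\]
Each $c\in H_1(R,\R)$ has a reproducing differential $\eta_c\in\mh$, and
\[
\int_c\sigma=S(\eta_c,\sigma)\quad(\sigma\in\mh),\qquad \int_c\eta_{c'}=c\cdot c',
\]
where the dot is the intersection number \cite[Chapter V]{as}. We put
\[
\|c\|=\|\eta_c\|=\sup\Big\{\int_c\sigma \;\Big|\; \sigma\in\mh,\ \|\sigma\|\le1\Big\}.
\]
A smooth closed square integrable form $\alpha$ differs from its projection to $\mh$ by an exact form, so $|\int_c\alpha|\le\|c\|\,\|\alpha\|$ for such forms too.

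We say that $R$ has \emph{bounded geometry} if it has a complete conformal metric of curvature $-1$ with injectivity radius at least some $\varepsilon>0$. The mean value inequality then gives
\begin{equation}\label{emean}
|\omega(x)|^2\le \mathrm{const}\int_{B(x,\varepsilon)}|\omega|^2\qquad(\omega\in\mh,\ x\in R).
\end{equation}
\end{construction}

\begin{definition}
An \emph{integral period form} is a bilinear form on $\mh$ given by a finite sum
\begin{equation}\label{eq}
Q(\omega,\sigma)=\sum_i\int_{c_i}\omega\int_{c'_i}\sigma,\qquad c_i,c'_i\in H_1(R,\Z).
\end{equation}
A \emph{symplectic basis} is a sequence of classes $A_j,B_j\in H_1(R,\Z)$ with $A_i\cdot A_j=B_i\cdot B_j=0$ and $A_i\cdot B_j=\delta_{ij}$, which generate $H_1(R,\Z)$ modulo dividing cycles (that is, modulo the kernel of the intersection form). It determines the integral period forms
\[
Q_p(\omega,\sigma)=\sum_{j=1}^p\big(A_j(\omega)B_j(\sigma)-B_j(\omega)A_j(\sigma)\big),
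\]
where $A_j(\omega)$ and $B_j(\omega)$ denote periods.
\end{definition}

An exhaustion by compact connected subsurfaces $\Omega_n$ is \emph{canonical} if each component of $R-\Omega_n$ is unbounded and has a single boundary curve. Such an exhaustion has an associated symplectic basis, whose first $p_n$ pairs form a basis of the homology of $\Omega_n$ modulo its boundary \cite[Chapter I]{as}. These are the canonical bases of the classical theory.

Square integrable holomorphic differentials are the forms $\phi=\omega+i{*\omega}$ with $\omega\in\mh$. For these, \eqref{ebil} would say that the sums
\begin{equation}\label{etwo}
\sum_{j\le p_n}\big(A_j(\phi)B_j(\phi')-B_j(\phi)A_j(\phi')\big),\qquad
\sum_{j\le p_n}\mathrm{Im}\big(\overline{A_j(\phi)}B_j(\phi)\big)
\end{equation}
tend to $0$ and to $\|\omega\|^2$, respectively. These are the two relations of Riemann.

\begin{lemma}\label{lbaire}
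If $\|Q_{p_n}\|\to\infty$, then the first sum in \eqref{etwo} is unbounded for a residual set of pairs $(\phi,\phi')$, and the second is unbounded for a residual set of $\phi$.
\end{lemma}

\begin{proof}
We have $Q_p(\omega,\sigma)=S(P\omega,\sigma)=S(\omega,P\sigma)$, where
\[
P\omega=\sum_{j\le p}\big(A_j(\omega)\eta_{B_j}-B_j(\omega)\eta_{A_j}\big).
\]
The operator $P$ is idempotent. With respect to its image and the orthogonal complement, it is a matrix $\left(\begin{smallmatrix}1&X\\0&0\end{smallmatrix}\right)$, and $\|Q_p\|^2=1+\|X\|^2$. Write $\phi'=\sigma+i{*\sigma}$. The real part of the first sum is
\[
Q_p(\omega,\sigma)-Q_p(*\omega,*\sigma)=\langle(P^t-P){*\omega},\sigma\rangle,
\]
a bilinear form of norm $\|X\|$. The second sum is $Q_p(\omega,*\omega)=\langle P\omega,\omega\rangle$, a quadratic form of norm at least $\|X\|/2$.

If a sequence of continuous quadratic forms is pointwise bounded on a non-meager set, then it is uniformly bounded on some ball, and hence on the unit ball by the parallelogram identity. Apply this on $\mh\oplus\mh$ and on $\mh$.
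\end{proof}

\begin{remark}
Integrality in \eqref{eq} is essential for what follows. On a parabolic surface the $\eta_c$ span a dense subspace of $\mh$. Projecting orthogonally to the spans of finitely many of them, we see that $S$ is always a pointwise limit of \emph{real} combinations of products of periods. We make no claim about summation methods with non-integral weights.
\end{remark}

\section{Rigid graphs}\label{srig}

Graphs are simple, and their edges are oriented arbitrarily. For a chain or cochain $c$, we write $\|c\|$ for its $\ell^2$ norm and $|c|$ for its $\ell^1$ norm. The coboundary of a function $u$ on vertices is $\delta u$. The lattice of integral $1$-cycles of $\Gamma$ is $Z(\Gamma)$.

\begin{definition}
A \emph{$(d,N)$-block} is a finite $d$-regular graph $\Gamma$ on a vertex set $V$, with four distinguished vertices called \emph{terminals}, such that:
\begin{enumerate}
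\item[(B1)] at least $d|X|/4$ edges leave each $X\subset V$ with $|X|\le|V|/2$;
\item[(B2)] every circuit, and every path joining two distinct terminals, has more than $N$ edges.
\end{enumerate}
A \emph{relative cycle} is an integral $1$-chain whose boundary is supported on the terminals. Relative cycles form a lattice $Z^\rel(\Gamma)$. The block is \emph{$K$-rigid} if every homomorphism $Z(\Gamma)\to Z^\rel(\Gamma)$ of norm at most $K$ is an integral multiple of the inclusion.
\end{definition}

\begin{theorem}\label{trig}
Let $K$ be a positive integer, let $L=4K^2$, and let $d\ge100(L+1)^3$ be even. For every $N$ there exists a $K$-rigid $(d,N)$-block.
\end{theorem}

We prove this in three steps. A homomorphism of small norm is given by a sparse matrix. Unless that matrix is scalar, it produces many coincidences in the graph. Finally, a random graph does not have so many coincidences.

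We first record what (B1) and (B2) give. The support of a non-zero relative cycle contains a circuit or a path between distinct terminals. Therefore
\begin{equation}\label{eshort}
\text{a relative cycle supported on at most $N$ edges is zero.}
\end{equation}
This applies in particular if $\|c\|^2\le N$. By (B1) and the discrete Cheeger inequality \cite[Theorem 4.11]{hlw}, the first non-zero eigenvalue of the Laplacian $\partial\delta$ is at least $(d/4)^2/(2d)=d/32$. Hence a complex function $z$ on $V$ with mean $z_0$ satisfies
\begin{equation}\label{epoin}
\|z-z_0\|^2\le\frac{32}{d}\|\delta z\|^2 .
\end{equation}
Dually, for every real $0$-chain $x$ with sum zero there is a real $1$-chain $y$ with
\begin{equation}\label{eroute}
\partial y=x,\qquad\|y\|^2\le\frac{32}{d}\|x\|^2 .
\end{equation}
Lastly, let $u$ be an integer valued function with median $0$. Applying (B1) to the sets $\{u\ge j\}$ and $\{u\le-j\}$, $j\ge1$, gives
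\begin{equation}\label{ecoarea}
|u|\le\frac4d\,|\delta u| .
\end{equation}

\begin{lemma}\label{lsparse}
Let $\Gamma,\Gamma'$ be blocks of degrees $d,d'$, with $d\ge1300K^2$, and put $L=4K^2$. A homomorphism $T:Z(\Gamma)\to Z^\rel(\Gamma')$ of norm at most $K$ is the restriction of an integral matrix $M$, acting on $1$-chains, whose rows and columns have $\ell^1$ norm at most $L$. For each non-terminal vertex $w$ of $\Gamma'$ there is an integer valued function $u_w$ on the vertices of $\Gamma$ such that
\[
(\partial Me)(w)=\delta u_w(e)\ \text{ for all edges $e$},\qquad |u_w|\le 4Ld'/d .
\]
\end{lemma}

\begin{proof}
Extend $T$ to real cycles, and precompose with the orthogonal projection from chains to cycles. We get a real matrix $\widetilde M$ of operator norm at most $K$, so its rows and columns have $\ell^2$ norm at most $K$.

A row $h$ of $\widetilde M$ takes integral values on $Z(\Gamma)$. Thus $h\equiv\delta\theta$ modulo $\Z$ for some function $\theta$ with values in $\R/\Z$. Put $z=e^{2\pi i\theta}$. Then $\|\delta z\|\le2\pi K$, and \eqref{epoin} gives
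\[
\|z-z_0\|^2\le128\pi^2K^2/d<1 .
\]
Any two values of $z$ are therefore less than $\sqrt2$ apart. So $\theta$ has a real lift whose values all lie at distance less than $1/4$ from its value at a fixed vertex. For this lift, $h-\delta\theta$ is integral and every entry of $\delta\theta$ is less than $1/2$ in absolute value. In other words, rounding the entries of $h$ to the nearest integers changes $h$ by a coboundary.

Let $M$ be obtained by rounding all entries of $\widetilde M$. Then $M$ agrees with $T$ on cycles. The integer nearest to $x$ has absolute value at most $4x^2$, which gives the bound on rows and columns.

The integral cochain $e\mapsto(\partial Me)(w)$ vanishes on cycles, and its $\ell^1$ norm is at most $d'L$. Write it as $\delta u_w$, where $u_w$ has median $0$, and use \eqref{ecoarea}.
\end{proof}

\begin{definition}
Fix $L$, and let $J$ be a set of ordered pairs of distinct elements of $V$. A \emph{$J$-link} is a set of edges of the complete graph on $V$ of the form $\{vv'\}\cup\gamma$. Here $(v,w)$ and $(v',w')$ belong to $J$, $v\ne v'$, and $\gamma$ is a simple path from $w$ to $w'$ of length between $1$ and $L$.
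\end{definition}

\begin{lemma}\label{llinks}
Let $K,L,d$ be as in Theorem \ref{trig}, and let $N\ge2L+2$. If a $(d,N)$-block $\Gamma$ with $n$ vertices is not $K$-rigid, then for some $J$ with $|J|\le4Ln$ it contains at least $nd/(8(L+1)^2)$ pairwise edge-disjoint $J$-links.
\end{lemma}

\begin{proof}
Let $T$ have norm at most $K$ and not be a multiple of the inclusion. Take $M$ and $u_w$ from Lemma \ref{lsparse}, so that $|u_w|\le4L$. We shall use the following facts repeatedly. Each chain $Me$ involves at most $L$ edges. A given edge occurs in $Me$ for at most $L$ edges $e$. By (B2), a simple path of length at most $L+1$ is determined by its endpoints.

Let $H_v$ be the set of non-terminal $w$ with $u_w(v)\ne0$. If $w\in H_v$, then $u_w(v')=0$ for all but at most $4L$ neighbors $v'$ of $v$. So $w$ occurs in $\partial Me$ for at least $d/2$ edges $e$ at $v$. Since $|\partial Me|\le2L$, we conclude that $|H_v|\le4L$. Put
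\[
J=\{(v,w)\mid w\in H_v,\ w\ne v\},
\]
so that $|J|\le4Ln$.

\medskip\noindent{\bf Case 1:} $J=\emptyset$. We show that this cannot happen. Each $u_w$ is supported at $w$; call its value there $s(w)$. Let $s_0$ be a most frequent value of $s$, and put $s=s_0$ on the terminals.

Let $e$ join a non-terminal vertex $v$ to a vertex $v'$. Away from the terminals, the boundary of $Me-s(v')e$ is $\pm(s(v')-s(v))v$. If $s(v)\ne s(v')$, the support of this chain thus contains a simple path of length at most $L+1$ from $v$ to a terminal. By (B2) there is at most one such path in $\Gamma$. Its first edge is either $e$ or an edge of $Me$. Hence $s(v)\neq s(v')$ for at most $L+1$ neighbors $v'$ of $v$.

A level set $X$ of $s$ other than $\{s=s_0\}$ contains no terminal and has at most $n/2$ elements. At most $(L+1)|X|$ edges leave it, so it is empty by (B1). Thus $s$ is constant, and each $Me-s_0e$ is a relative cycle. It vanishes by \eqref{eshort}, contrary to the choice of $T$.

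\medskip\noindent{\bf Case 2:} $J\ne\emptyset$. Fix $(v,w)\in J$, and consider an edge $e=vv'$ with $u_w(v')=0$. This excludes at most $4L$ edges at $v$. Since $w$ occurs in $\partial Me$, the support of $Me$ contains a simple path $\gamma_e$ from $w$ to another vertex $w'$ occurring in $\partial Me$. The vertex $w'$ is a terminal, or lies in $H_v$, or lies in $H_{v'}$.

A given $w'$ determines $\gamma_e$, so it arises for at most $L$ edges $e$. After excluding at most $L(4L+4)$ further edges, we may assume $w'\in H_{v'}$.

Suppose $w'=v'$. Then either an initial segment of $\gamma_e$, or $\gamma_e$ followed by $e$, is a simple path from $w$ to $v$ of length at most $L+1$. This path does not depend on $e$, and it is non-trivial because $w\ne v$. Its first edge lies in $\gamma_e$. So $w'=v'$ for at most $L$ edges $e$.

We have excluded at most $4L^2+9L<d/4$ edges at $v$. For all the others, $(v',w')\in J$, and $F_e=\{e\}\cup\gamma_e$ is a $J$-link.

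Let $X$ be the set of first coordinates of elements of $J$. By what we just proved, fewer than $d|X|/4$ edges leave $X$, so $|X|>n/2$. Choosing one $w$ for each $v\in X$, we obtain links $F_e$ for at least $nd/8$ distinct edges $e$; keep one link for each such $e$. Each $F_e$ has at most $L+1$ edges, and each edge of $\Gamma$ lies in $F_e$ for at most $L+1$ values of $e$. A greedy selection gives the required disjoint links.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trig}]
We may assume $N\ge2L+2$. Take a random $d$-regular multigraph on $n$ vertices, obtained by matching $nd$ half-edges uniformly, and let $n\to\infty$. We use two theorems of Bollob\'as. The probability that the graph is simple and has girth greater than $N$ tends to a positive limit \cite{bol1}. For even $d\ge12$, the probability that a uniformly random simple $d$-regular graph satisfies (B1) tends to $1$ \cite{bol2}. A connected $d$-regular graph with enough vertices has four vertices at mutual distances greater than $N$. So with probability bounded away from zero our graph can be made into a block. It remains to show that the conclusion of Lemma \ref{llinks} has probability tending to zero.

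The probability that $m\le nd/4$ given distinct edges are all present is at most
\[
\frac{d^{2m}}{(nd-1)(nd-3)\cdots(nd-2m+1)}\le\Big(\frac{2d}{n}\Big)^m .
\]
Fix $J$ with $|J|\le4Ln$, and count the links for which $\gamma$ has length $\ell$. If $vv'$ is not an edge of $\gamma$, the link has $\ell+1$ edges, and there are at most $|J|^2n^{\ell-1}$ choices. Otherwise the link has $\ell$ edges, and $v$ is a vertex of $\gamma$ other than $w$. Choosing the pair $(v,w)$, the position of $v$, and the other vertices gives at most $\ell|J|n^{\ell-1}$ choices. Summing over all $J$-links $F$, we get
\[
\sum_F\Big(\frac{2d}n\Big)^{|F|}\le\mu:=\sum_{\ell=1}^L\big(16L^2(2d)^{\ell+1}+4L\ell(2d)^\ell\big),
\]
and $\mu$ is independent of $n$.

Put $\kappa=\lfloor nd/(8(L+1)^2)\rfloor\ge12(L+1)n$. Any $\kappa$ links have at most $nd/8$ edges in all. So the probability that $\kappa$ edge-disjoint $J$-links are present is at most $\mu^\kappa/\kappa!$. There are at most $n^{8Ln}$ sets $J$, and $n^{8Ln}\mu^\kappa/\kappa!\to0$.
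\end{proof}

\section{Gluing and the counterexample}\label{sglue}

\begin{theorem}\label{tmain}
Let $\psi(r)\to\infty$ as $r\to\infty$. There exists a one-ended parabolic Riemann surface $R$ of infinite genus and bounded geometry, with
\[
\mathrm{Area}\,B(o,r)\le r\psi(r)\quad\text{for all large $r$},
\]
which has the following properties.
\begin{enumerate}
\item No sequence of integral period forms converges pointwise to $S$ on $\mh\times\mh$.
\item For every symplectic basis, $\|Q_p\|\to\infty$. Consequently, along every sequence $p_n\to\infty$, each of the two sums in \eqref{etwo} is unbounded for a residual set of holomorphic differentials (of pairs, for the first sum).
\end{enumerate}
\end{theorem}

We build the surface first, and then determine the bounded endomorphisms of its homology far out along the chain.

\begin{construction}\label{csurf}
By \cite{bol2}, for every large $m$ there is a $12$-regular graph $E_m$ on $m$ vertices satisfying (B1) with $d=12$. Choose even integers $d_k$, $k\geq 1$, with $d_1$ so large that $E_m$ exists for $m\ge d_1$, and with
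\[
d_k\ge100(4k^2+1)^3,\qquad d_{k+1}>16k^2d_k .
\]
Using Theorem \ref{trig}, choose inductively $k$-rigid $(d_k,N_k)$-blocks $\Gamma^k$ on vertex sets $V^k$ such that
\begin{equation}\label{echoice}
N_k\ge4k^2d_{k+1}^2,\qquad N_{k+1}\ge k^2|V^k| .
\end{equation}

Let $k(n)\to\infty$ be a sequence of positive integers with $|k(n+1)-k(n)|=1$. Let $\Gamma_n$ be a copy of $\Gamma^{k(n)}$, with terminals $x_n,x'_n,y_n,y'_n$. Form an infinite graph $G$ by adding, for each $n\ge1$, an edge $e_n$ from $y_n$ to $x_{n+1}$ and an edge $e'_n$ from $y'_n$ to $x'_{n+1}$.

Replace each vertex $v$ of $G$, of degree $m$, by a copy of $E_m$, attaching the $m$ edges at $v$ to its $m$ different vertices. The result is a $13$-regular graph $\widetilde G$. Fix a hyperbolic sphere with $13$ geodesic boundary curves of length $1$, with a marked point on each curve. We call it the \emph{tile}. Take one tile for each vertex of $\widetilde G$, and glue them along the edges of $\widetilde G$, matching orientations and marked points. This is our surface $R$. It has one end, infinite genus and bounded geometry.

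Let $Y_v\subset R$ be the union of the tiles which replace $v$. The pieces $Y_v$ are glued along curves $a_e$ indexed by the edges of $G$, and these curves have disjoint collars of a fixed width.

Consider the function which equals $1$ over the first $n$ blocks and drops by $1/n$ across each of the pairs of collars of $a_{e_j},a_{e'_j}$, for $n\le j<2n$. It has compact support and Dirichlet integral $O(1/n)$. Hence $R$ is parabolic.

The same collars show that $B(o,r)$ lies over the first $O(r)$ blocks. The area over $\Gamma_n$ is bounded in terms of $k(n)$. We may let $k(n)$ alternate between $k$ and $k+1$ for as long as we like before moving on, so we can arrange the area bound of Theorem \ref{tmain}.
\end{construction}

Collapsing the pieces to points gives a homomorphism
\[
\pi:H_1(R,\Z)\to Z(G),\qquad(\pi c)(e)=a_e\cdot c,
\]
for suitable orientations of the $a_e$. We use the same letter for real coefficients.

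\begin{lemma}\label{lcomp}
There is a constant $C$ with the following properties.
\begin{enumerate}
\item $\|\pi c\|\le C\|c\|$ for all $c\in H_1(R,\R)$.
\item Each real cycle $f$ of $G$ is $\pi c$ for some $c$ with $\|c\|\le C\|f\|$, carried by the union of the pieces $Y_v$ with $v$ on the support of $f$.
\item The image of $H_1(Y_v,\Z)$ in $H_1(R,\Z)$ is generated by classes of norm at most $C\deg v$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the collar of $a_e$ there is a closed form $\alpha_e$ with $\int_c\alpha_e=(\pi c)(e)$, whose norm does not depend on $e$. These forms have disjoint supports. Integrating $\sum_e(\pi c)(e)\alpha_e$ over $c$ gives (1).

For (2), apply \eqref{eroute} in each copy of $E_m$. This extends $f$ to a real cycle $\tilde f$ of $\widetilde G$ with $\|\tilde f\|\le\mathrm{const}\,\|f\|$. Map $\widetilde G$ to $R$ by joining a fixed interior point of the tile to the marked points. By \eqref{emean}, $\sum_e(\int_e\omega)^2\le\mathrm{const}\,\|\omega\|^2$, where the sum is over the edges of $\widetilde G$. By the Cauchy--Schwarz inequality, the image of $\tilde f$ is the required class.

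The intrinsic diameter of $Y_v$ is $O(\deg v)$, so its homology is generated by loops of length $O(\deg v)$. By \eqref{emean}, the norm of a loop is at most a constant times its length. This proves (3).
\end{proof}

\begin{lemma}\label{lcross}
Every homomorphism $Z(\Gamma^k)\to Z^\rel(\Gamma^{k+1})$ or $Z(\Gamma^{k+1})\to Z^\rel(\Gamma^k)$ of norm at most $k$ is zero.
\end{lemma}

\begin{proof}
The lattice $Z(\Gamma^k)$ is generated by circuits, whose squared norms are at most $|V^k|$. Their images vanish by \eqref{echoice} and \eqref{eshort}.

In the other direction, apply Lemma \ref{lsparse} with $K=k$. It gives $|u_w|\le16k^2d_k/d_{k+1}<1$, so all $u_w$ vanish. Each $Me$ is then a relative cycle with at most $4k^2\le N_k$ edges, and hence is zero.
\end{proof}

\begin{lemma}\label{lkey}
For every $K$ there exist $a,b\in H_1(R,\Z)$ with $a\cdot b=1$ such that $a\cdot Tb=0$ for every endomorphism $T$ of $H_1(R,\Z)$ of finite rank and of norm at most $K$.
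\end{lemma}

\begin{proof}
Choose $n_0$ so that $k(n)\ge C^2K$ for $n\ge n_0$. Fix $n\ge n_0$, and let $k$ be the smaller of $k(n)$ and $k(n+1)$. Let $G_n$ be the union of $\Gamma_n$, $\Gamma_{n+1}$, $e_n$ and $e'_n$, and let $R_n$ be the union of the corresponding pieces $Y_v$. Note that a cycle of $G$ restricts to a relative cycle in each block, and that its restriction to $\Gamma_n$ determines its coefficients on $e_n$ and $e'_n$.

We first show that $T$ descends to $G_n$. By the Mayer--Vietoris sequence, $\pi$ maps $H_1(R_n,\Z)$ onto $Z(G_n)$, and the kernel is generated by the groups $H_1(Y_v,\Z)$. If $c$ is one of the generators in Lemma \ref{lcomp}(3), then
\[
\|\pi Tc\|\le C^2K(d_{k+1}+1)\le2kd_{k+1}.
\]
By \eqref{echoice} and \eqref{eshort}, $\pi Tc$ vanishes on both blocks, and hence on all of $G_n$. Therefore
\[
T_n(\pi c)=(\pi Tc)|_{G_n},\qquad c\in H_1(R_n,\Z),
\]
defines a homomorphism from $Z(G_n)$ to the integral $1$-chains of $G_n$. We extend it to real coefficients. By Lemma \ref{lcomp}(1) and (2), its norm is at most $C^2K\le k$.

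Both blocks are $k$-rigid, and Lemma \ref{lcross} disposes of the components of $T_n$ which go from one block to the other. So $T_n$ is multiplication by an integer $s_n$ on $Z(\Gamma_n)$, and by an integer $s_{n+1}$ on $Z(\Gamma_{n+1})$. These integers have absolute value at most $k$. The notation is consistent as $n$ varies, because $s_n$ is determined by $(\pi Tc)|_{\Gamma_n}$ for classes $c$ carried by the pieces over $\Gamma_n$.

We claim that $s_n=s_{n+1}$. Choose a path $\xi$ in $\Gamma_n$ from $y'_n$ to $y_n$, and a path $\zeta$ in $\Gamma_{n+1}$ from $x_{n+1}$ to $x'_{n+1}$. By \eqref{eroute} there are real chains $\xi_0,\zeta_0$ in the same blocks, with the same boundaries, of norm at most $1$. Consider the cycles
\[
f=\xi+e_n+\zeta-e'_n,\qquad f_0=\xi_0+e_n+\zeta_0-e'_n .
\]
The first is integral, and the second has norm at most $2$. Since $\xi-\xi_0$ and $\zeta-\zeta_0$ are real cycles in their blocks,
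\[
T_nf-s_n\xi-s_{n+1}\zeta=T_nf_0-s_n\xi_0-s_{n+1}\zeta_0 .
\]
The right hand side has norm at most $4k$. The left hand side is integral, and restricts to a relative cycle in each block. Both restrictions vanish by \eqref{echoice} and \eqref{eshort}. Thus $T_nf$ equals $s_n\xi$ on $\Gamma_n$ and $s_{n+1}\zeta$ on $\Gamma_{n+1}$. But $T_nf$ is the restriction of a cycle of $G$. The cycle condition at $y_n$ says that its coefficient on $e_n$ is $s_n$, and the condition at $x_{n+1}$ says that this coefficient is $s_{n+1}$. This proves the claim.

So $s_n=s$ is constant for $n\ge n_0$. If $s\ne0$, the rank of $T$ is at least that of $Z(\Gamma_n)$ for all $n\ge n_0$, which is impossible. Hence $s=0$.

Now take a circuit in $\Gamma_{n_0}$ having coefficient $1$ on some edge $e$. Let $b$ be an integral lift of it carried by the pieces over $\Gamma_{n_0}$, and let $a=a_e$. These classes do not depend on $T$. We have $a\cdot b=1$ and $a\cdot Tb=s=0$.
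\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
Given $K$, take $a,b$ from Lemma \ref{lkey}. Let $Q$ be an integral period form \eqref{eq} with $\|Q\|\le K$, and put
\[
Tc=\sum_i(c_i\cdot c)\,c'_i .
\]
This is an endomorphism of $H_1(R,\Z)$ of finite rank. Since $\int_{Tc}\sigma=Q(\eta_c,\sigma)$, its norm is at most $K$. Therefore
\begin{equation}\label{efinal}
Q(\eta_b,\eta_a)=Tb\cdot a=0,\qquad\text{whereas}\quad S(\eta_b,\eta_a)=-1 .
\end{equation}

A pointwise convergent sequence of continuous bilinear forms is bounded in norm, by the Banach--Steinhaus theorem. So \eqref{efinal} proves (1).

Given a symplectic basis, the classes $a$ and $b$ lie in the span of its first $p$ pairs, modulo dividing cycles, for all large $p$. For such $p$ we have $Q_p(\eta_b,\eta_a)=b\cdot a=-1$, and so $\|Q_p\|>K$ by \eqref{efinal}. Together with Lemma \ref{lbaire}, this proves (2).
\end{proof}

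\section{Surfaces of linear growth}\label{slin}

\begin{theorem}\label{tlin}
Let $R$ be an open Riemann surface of bounded geometry with
\[
\liminf_{r\to\infty}\frac{\mathrm{Area}\,B(o,r)}{r}<\infty .
\]
Then $R$ has a canonical exhaustion such that \eqref{ebil} holds for all $\omega,\sigma\in\mh$ in any associated basis.
\end{theorem}

We will cut large balls along carefully chosen trees, and estimate the boundary term in Stokes' formula.

First note that the periods of $\omega\in\mh$ over dividing curves vanish. Indeed, let $\chi_r$ be the radial cutoff function which equals $1$ on $B(o,r/2)$ and falls linearly to $0$ at distance $r$. By the growth hypothesis, $\|d\chi_r\|\to0$ along a sequence of radii. For large $r$, the period of $\omega$ over a dividing curve is the integral of $\pm d\chi_r\wedge\omega$ over one side of the curve.

\begin{construction}
Triangulate $R$ by a Delaunay triangulation of a maximal $\varepsilon'$-separated set containing $o$, with $\varepsilon'$ small compared to the injectivity radius. The $1$-skeleton $\Theta$ has bounded degree. Its edges $e$ and the dual edges $e^*$ have bounded length, and a bounded number of them meet any unit ball.

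Let $V_r$ be the set of vertices at graph distance at most $r$ from $o$. Let $W_r$ be the union of the dual polygons of these vertices. It is a compact connected subsurface, since the dual decomposition is trivalent. For $\omega\in\mh$, put
\[
\tau_\rho(\omega)^2=\sum_e\Big(\int_e|\omega|+\int_{e^*}|\omega|\Big)^2,
\]
where the sum is over the edges with an endpoint outside $V_\rho$. By \eqref{emean} this is a tail of a convergent series, so $\tau_\rho(\omega)\to0$ as $\rho\to\infty$.

The growth hypothesis gives $\liminf|V_r|/r<\infty$. If $\lambda_0$ exceeds this limit, then $|V_r|-\lambda_0r$ is not bounded below. So there are arbitrarily large $r$ at which it is smaller than all its previous values. For these $r$ we have $|V_r|-|V_{r-t}|\le\lambda_0t$ for $1\le t\le r$. Hence there is a constant $\lambda$ such that, for arbitrarily large $r$,
\begin{equation}\label{egood}
\text{at most $\lambda t$ edges have an endpoint in $V_r-V_{r-t}$}\qquad(1\le t\le r).
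\end{equation}
In particular $\partial W_r$ consists of at most $\lambda$ dual edges.

Fix $\rho$. The graph $\Theta-V_\rho$ has finitely many components $U$. Choose $r>\rho$ satisfying \eqref{egood}, and so large that the finite components lie in $V_{r-1}$ and each $U\cap V_r$ is connected. The last condition holds for large $r$ because every vertex of $U\cap V_r$ is joined, within $U\cap V_r$, to one of the finitely many vertices of $U\cap V_{\rho+1}$.

For $1\le t\le r-\rho$, let $\Theta_t$ be the subgraph induced on $V_r-V_{r-t}$. Choose nested forests
\[
F_1\subset F_2\subset\dots\subset F_{r-\rho},
\]
where $F_t$ consists of a spanning tree in each component of $\Theta_t$. The vertices of $V_r$ whose polygons border on a given curve of $\partial W_r$ all lie in one component of $\Theta_1$. Join one of them to that curve by a half-edge, which we call a \emph{leg}. Let $F$ consist of the legs and of those trees of $F_{r-\rho}$ which lie in the infinite components $U$.

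Let $\Omega$ be $W_r$ with a thin neighborhood of $F$ removed. If the boundary curves of $W_r$ are capped with disks, then each tree of $F$, together with its disks, has a neighborhood which is a disk. Hence $\Omega$ is connected, and it has one boundary curve for each infinite $U$. Each of these curves cuts off an unbounded component of $R-\Omega$. Also $\Omega$ contains $W_\rho$.
\end{construction}

For an edge or leg $e$ of $F$, choose one of the two parts into which $e$ divides its tree. Let $J_e$ be the set of curves of $\partial W_r$ attached to that part. Write $\omega(J_e)$ for the sum of the periods of $\omega$ over these curves, oriented as the boundary of $W_r$. The sum over all curves attached to a tree is a period over a dividing curve, and so is zero. Thus $|\omega(J_e)|$ does not depend on the part chosen.

\begin{lemma}\label{lflux}
We have $\sum_{e\in F}\omega(J_e)^2\le2^\lambda\lambda^2\tau_\rho(\omega)^2$.
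\end{lemma}

\begin{proof}
We use the cutset argument of Nash-Williams \cite{nw}. Let $t(e)$ be the least $t$ with $e\in F_t$, and let $t(e)=1$ for legs. Fix $e$, and put $t=t(e)$. Let $\mathcal{E}_i$ be the set of edges joining a vertex at distance $r-i$ from $o$ to one at distance $r-i+1$. We claim that
\begin{equation}\label{ecut}
|\omega(J_e)|\le\sum_{f\in \mathcal{E}_i}\int_{f^*}|\omega|\qquad(0\le i<t).
\end{equation}
For $i=0$ this is immediate. Let $i\ge1$. Since $e\notin F_{t-1}$, the vertices of $\Theta_{t-1}$ in the chosen part of the tree form a union $X$ of components of $\Theta_{t-1}$. Consider the union of the polygons of the vertices in $X-V_{r-i}$. Its boundary consists of the curves in $J_e$ and of duals of edges in $\mathcal{E}_i$. Stokes' theorem now gives \eqref{ecut}.

The sets $\mathcal{E}_0,\dots,\mathcal{E}_{t-1}$ are disjoint, and they have at most $\lambda t$ elements in all, by \eqref{egood}. Summing \eqref{ecut} over $i$ and using the Cauchy--Schwarz inequality, we obtain
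\[
\omega(J_e)^2\le\lambda\,\tau_\rho(\omega)^2/t(e).
\]
Now fix a set $J$ of curves, and let $t$ be the largest value of $t(e)$ among the $e$ with $J_e=J$. By \eqref{egood} there are at most $\lambda t$ such $e$. Their total contribution is therefore at most $\lambda^2\tau_\rho(\omega)^2$. There are at most $2^\lambda$ sets $J$.
\end{proof}

\begin{lemma}\label{lstokes}
Let $Q$ be the period form of a symplectic basis of $\Omega$ modulo its boundary. There is a constant $C_\lambda$, depending only on $\lambda$, such that
\[
\Big|\int_{W_r}\omega\wedge\sigma-Q(\omega,\sigma)\Big|\le C_\lambda\,\tau_\rho(\omega)\,\tau_\rho(\sigma).
\]
\end{lemma}

\begin{proof}
The periods over the boundary curves $\beta$ of $\Omega$ vanish. So we may cap these curves with disks, extend $\omega$ and $\sigma$ as closed forms, and use the bilinear relation on the resulting closed surface. This gives
\[
\int_\Omega\omega\wedge\sigma-Q(\omega,\sigma)=\sum_\beta\int_\beta u\,\sigma,
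\]
where $u$ is a primitive of $\omega$ along $\beta$. Let the width of the neighborhood of $F$ tend to zero. Then $\Omega$ is replaced by $W_r$ on the left. Each $\beta$ becomes a closed path which runs once around each curve attached to its tree, and twice, in opposite directions, along each edge and leg of the tree.

We evaluate the right hand side in terms of partial sums of boundary periods, as is done for a chain of cuts in \cite[Section 4]{fk}. Write $\int_\beta u\,\sigma$ as the iterated integral of $\omega(s)\sigma(s')$ over $s<s'$, and split it according to the positions of $s$ and $s'$.

The terms with both points on $\partial W_r$ total at most $\lambda\tau_\rho(\omega)\tau_\rho(\sigma)$ in absolute value. The terms with both points on the tree add up to the iterated integral over a closed path in a tree. This is zero, since $\omega$ has a single valued primitive there.

Between its two passages along $e$, the path $\beta$ runs around exactly the curves on one side of $e$. So the terms with one point on $e$ and the other on $\partial W_r$ add up to
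\[
\pm\,\sigma(J_e)\int_e\omega\ \pm\ \omega(J_e)\int_e\sigma .
\]
Sum over $e$, and apply the Cauchy--Schwarz inequality and Lemma \ref{lflux}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tlin}]
Carry out the construction for a sequence $\rho_n\to\infty$, obtaining radii $r_n$ and subsurfaces $\Omega_n$. Choose $\rho_n$ so that the interior of $W_{\rho_n}$ contains $\Omega_{n-1}$. Then $(\Omega_n)$ is a canonical exhaustion. In an associated basis, Lemma \ref{lstokes} gives
\[
\Big|\int_{W_{r_n}}\omega\wedge\sigma-Q_{p_n}(\omega,\sigma)\Big|\le C_\lambda\,\tau_{\rho_n}(\omega)\,\tau_{\rho_n}(\sigma).
\]
The right hand side tends to zero, and the integral tends to $S(\omega,\sigma)$.
\end{proof}

\end{document}
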